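\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theor}{Theorem}
\numberwithin{equation}{section}
\newcommand{\qed}{{\hfill $\Box$}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Sharp asymptotics in the localized phase of a supersymmetric sigma model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact decay of correlations of the $H^{2|2}$ sigma model on $\Z^d$, for every $d\ge1$ and every temperature at which they decay exponentially. The three pinnings considered by Disertori and Spencer share one exponential rate, given by an analytic norm. The power law correction is $|x|^{-(d-1)/2}$ for one pinning, and $|x|^{-(d+2)/2}$ for two pinnings or a vanishing uniform pinning. The best bound valid for all pinnings has the correction $|x|^{-d/2}$. The proof uses correlation inequalities and a positive representation by random walks on the hyperbolic plane.
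\end{abstract}

\section{Introduction}

Zirnbauer's $H^{2|2}$ model \cite{Z} is a simplified version of Efetov's sigma models for disordered conductors. For $d\ge3$ it is diffusive at low temperature \cite{DSZ}. Disertori and Spencer \cite{DS} proved exponential decay of its correlations at high temperature, and at all temperatures when $d=1$.

The model was later identified with the mixing measure of the vertex-reinforced jump process \cite{ST} and with a random Schr\"odinger operator \cite{STZ,SZ}. Other proofs of high temperature localization are given in \cite{ACK,CZ}, and recent versions for larger target spaces and non-local couplings in \cite{DDF,S26}. Poudevigne \cite{P} proved monotonicity in the couplings. For $d=2$, polynomial decay at all temperatures is proved in \cite{S21,KP}. These decay estimates are upper bounds. We know of no earlier work that determines the asymptotics for $d\ge2$, even at high temperature.

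The expected answer is unusual. In one dimension the averaged density of a localized state decays like an exponential times $|x|^{-3/2}$ \cite{G}, and a transfer matrix analysis of the $H^{2|2}$ chain is given in \cite{Z}. In higher dimensions Efetov's effective medium approximation \cite{E} gives the power $|x|^{-(d+2)/2}$, instead of the Ornstein--Zernike power $|x|^{-(d-1)/2}$.

Here we prove this law for the $H^{2|2}$ model, together with the optimal form of the bound of \cite{DS}. No smallness of $\beta$ is assumed: the results hold whenever there is exponential decay at any rate.

We start from the path expansion of \cite{DS} and turn it into a positive identity, in which the path carries a random walk on the hyperbolic plane. The extra $|x|^{-3/2}$ is then the familiar correction for such walks \cite{B}. The correlation inequalities come from Poudevigne's coupling and Harris' induction \cite{H}. They resemble the Ising inequalities of \cite{Si,DSS}. Cutting a random line at cone points follows Campanino, Ioffe and Velenik \cite{CIV}, and the reduction to independent blocks is in the spirit of \cite{OV}. Lemma~\ref{l:gap} is a pattern theorem in the sense of Kesten \cite{K}.

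\subsection{The model}

Let $\Lambda\subset\Z^d$ be finite and connected, let $\beta>0$, and let $\ve_j\ge0$ be pinnings, not all zero. We use Neumann boundary conditions. The model is the probability measure
\begin{equation}
d\mu(t)=\prod_{j\in\Lambda}\frac{dt_j}{\sqrt{2\pi}}\;
e^{-\beta\sum_{(jk)}(\cosh(t_j-t_k)-1)-\sum_j\ve_j(\cosh t_j-1)}\sqrt{\det D},
\end{equation}
where $(jk)$ runs over nearest neighbor pairs in $\Lambda$. The nonzero entries of $D$ are
\[
D_{jk}=-\beta\quad(j\sim k),\qquad
D_{jj}=\beta\sum_{k\in\Lambda,\,k\sim j}e^{t_k-t_j}+\ve_je^{-t_j}.
\]
Averages are written $\langle\,\cdot\,\rangle$. For $w>0$ put
\[
p_w(t)=\sqrt{\tfrac{w}{2\pi}}\,e^{-w(\cosh t-1)},\qquad I_w=\int p_w(t)\,dt<1 .
\]

\paragraph{The observables.}
The correlation function is $\langle G_{xy}\rangle$, with $G=D^{-1}$. With a single pinning at $0$ one studies instead $\langle e^{t_x/2}\rangle=I_{\ve_0}K^\Lambda(x)$. The factor $K^\Lambda$ does not depend on $\ve_0$ and increases with $\Lambda$ (see Section 2). Let $K$ be its limit. We call $\beta$ \emph{localized} if
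\begin{equation}\label{loc}
\sum_{x\in\Z^d}K(x)<\infty .
\end{equation}

\subsection{Main results}

The main theorem of \cite{DS} states that
\begin{equation}\label{DSb}
\langle G_{xy}\rangle\le C(\ve_x^{-1}+\ve_y^{-1})\,e^{-c|x-y|}\qquad\text{when }\textstyle\sum_j\ve_j\le1,
\end{equation}
provided $(2d-1)e^{(2d-2)\beta}I_\beta<1$. Below $\hat x=x/|x|$, and $\sim$ means that the ratio tends to $1$ as $|x|\to\infty$, uniformly in the direction.

\begin{theor}\label{t1}
Let $d\ge1$ and let $\beta$ be localized. There are a norm $\tau$, analytic away from $0$, and positive analytic functions $\Psi,\Sigma$ on the unit sphere with the following properties.
\begin{enumerate}
\item[(a)] Taking the supremum over all volumes and all pinnings,
\[
\sup_{\Lambda,\ve}\sqrt{\ve_0\ve_x}\,\langle G_{0x}\rangle\sim
\sqrt{\frac{\pi}{2\Sigma(\hat x)}}\;\Psi(\hat x)\,\frac{e^{-\tau(x)}}{|x|^{d/2}} .
\]
\item[(b)] With two pinnings of fixed sizes $\ve_0,\ve_x>0$,
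\[
\lim_{\Lambda\uparrow\Z^d}\langle G_{0x}\rangle\sim
\frac{I_{\ve_0}I_{\ve_x}}{\ve_0\ve_x}\sqrt{\frac{\pi^3}{2\Sigma(\hat x)^3}}\;\Psi(\hat x)\,\frac{e^{-\tau(x)}}{|x|^{(d+2)/2}} .
\]
\item[(c)] With one pinning, $K(x)\sim\Psi(\hat x)\,|x|^{-(d-1)/2}e^{-\tau(x)}$.
\end{enumerate}
\end{theor}

\paragraph{Main consequence.}
For all $\Lambda$ and all pinnings with $\ve_x,\ve_y>0$, with no restriction on $\sum_j\ve_j$,
\[
\langle G_{xy}\rangle\le\frac{C}{\sqrt{\ve_x\ve_y}}\,\frac{e^{-\tau(x-y)}}{(1+|x-y|)^{d/2}} .
\]
Neither the rate nor the power can be improved.

\begin{theor}\label{t2}
Let $\beta$ be localized and let $\ve_j=\ve$ for all $j$. As $\Lambda\uparrow\Z^d$ and $\ve\to0$ in any manner, $\ve\langle G_{0x}\rangle$ tends to a limit $\mathcal G(x)$. There is a positive continuous function $\Psi_*$ on the unit sphere such that
\[
\mathcal G(x)\sim\Psi_*(\hat x)\,|x|^{-(d+2)/2}\,e^{-\tau(x)} .
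\]
\end{theor}

\paragraph{Remark 1.}
The hypothesis cannot be weakened. If \eqref{DSb} holds uniformly in $\Lambda$ for some $c>0$, then $\beta$ is localized (see the end of Step 6).

\paragraph{Remark 2.}
The localized values form an interval. By \eqref{rep}, $K(x)\le\sum_\gamma I_\beta^{|\gamma|}$, summed over self-avoiding paths from $0$ to $x$. So $\beta$ is localized when $I_\beta$ times the connective constant is less than $1$. This includes the range of \cite{DS}. We do not locate the endpoint of the interval, and we do not treat periodic boundary conditions.

\section{Proof of Theorem \ref{t1}}

\paragraph{The random potential.}
Let $\Lambda$ be any finite set with symmetric weights $W_{ij}\ge0$, $W_{ii}=0$. On the lattice $W_{ij}=\beta1_{i\sim j}$. For $V\in\R^\Lambda$ put $D=\operatorname{diag}V-W$, $G=D^{-1}$, $F_{xy}=G_{xy}/G_{yy}$ and
\[
\nu^{W,\ve}(dV)=1_{D>0}\,e^{-\frac12(1-G\ve,\,D(1-G\ve))}\frac{dV}{\sqrt{\det(2\pi D)}} .
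\]
We write $\E$ for the average under $\nu^{W,0}$, and $D_U$ for the restriction of $D$ to $U$. A \emph{test function} is a bounded, continuous, concave, nondecreasing map $[0,\infty)\to[0,\infty)$. Inequalities for test functions extend to $u^\alpha$, $0<\alpha\le1$, by monotone convergence. We use three published facts.
\begin{enumerate}
\item[(P1)] \cite{STZ,SZ,LW} $\nu^{W,\ve}$ is a probability measure. If the graph is connected and $\ve\ne0$, it is the law of the diagonal of $D$ under $\mu$, and $e^t=G\ve$.
\item[(P2)] \cite{SZ,LW} $V_U$ has law $\nu^{W_{UU},\bar\ve}$, where $\bar\ve_i=\ve_i+\sum_{j\notin U}W_{ij}$. Given $V_U$, the Schur complement of $D_U$ is distributed like the matrix $D$ on $U^c$ with weights $\check W_{ij}=(W+WD_U^{-1}W)_{ij}$, $i\ne j$, and pinning $\check\ve=\ve+WD_U^{-1}\ve$.
\item[(P3)] \cite[Theorems 5 and 6 of the arXiv version]{P} For a test function $f$ and vectors $y,y'\ge0$, both $\E f((y,Gy'))$ and $\E f(\sum_jy_jF_{jz})$ are nondecreasing in each weight.
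\end{enumerate}
The first claim in (P3) is Jensen's inequality for the martingale coupling of \cite{P}. Disconnected graphs are covered by continuity in $W$.

By (P2), the law of $V_U$ involves only the edges that meet $U$, and the potentials on disjoint non-adjacent sets are independent. Under $\E$, $G_{yy}$ is independent of $V$ off $y$ and is distributed as $\zeta^{-2}$, with $\zeta$ standard normal. Given $V$ off $\{x,y\}$, $\log F_{xy}$ has density $e^{-t/2}p_w(t)$, where $w=\check W_{xy}$. So $F_{xy}$ has conditional mean at most $1$ and the same law as $F_{yx}$. Put
\[
K_\alpha(x)=\E F_{x0}^\alpha=K_{1-\alpha}(x),\qquad
\rho_x=\E\,p_{\check W_{0x}},\qquad
\hat\rho_x(\theta)=\E F_{x0}^{1/2+i\theta}.
\]
Then $\rho_x$ is even and decreasing on $[0,\infty)$, and $\hat\rho_x$ is its Fourier transform. With one pinning, $e^{t_0}=\ve_0G_{00}$ and $e^{t_x-t_0}=F_{x0}$ are independent, so $K^\Lambda=K_{1/2}$. This is increasing in $\Lambda$ and $\beta$ by (P3).

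The weight $\mathrm w(\omega)$ of a walk is the product of $W$ over its steps, divided by the product of $V$ over its interior visits. Including the factors $1/V$ of the end points and summing over walks from $x$ to $y$ gives $G_{xy}$. Similarly $F_{xy}$ is a sum over walks stopped at their first visit to $y$. In particular
\begin{equation}\label{res}
G_{xy}=G^{(z)}_{xy}+F_{xz}G_{zz}F_{yz},
\end{equation}
where $G^{(z)}$ counts the walks that avoid $z$.

The proof has six steps. The lemmas are proved in Section~\ref{s:lem}.

\paragraph{Step 1. Lines.}
Write points of the hyperbolic plane as $\sigma=(t,s)$, with area element $d\sigma=e^t\,dt\,ds$. The distance $r$ is given by
\[
B(\sigma,\sigma')=\cosh r(\sigma,\sigma')=\cosh(t-t')+\tfrac12e^{t+t'}(s-s')^2 .
\]
A \emph{line} $\lambda$ is a self-avoiding path $\gamma_0=0,\dots,\gamma_n$ with spins $\sigma_0=(0,0),\dots,\sigma_n$. We write $|\lambda|=n$, $X=\gamma_n$, $T=t_n$, $r_{ij}=r(\sigma_i,\sigma_j)$ and $B_{ij}=\cosh r_{ij}$. Lines are cut and concatenated using lattice translations and the isometries $(t,s)\mapsto(t+t',e^{-t'}s+s')$. Thus $X$ and $T$ are additive.

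The measure $P$ counts paths and gives the spins the law of the random walk with step density $\frac\beta{2\pi}e^{-\beta(B-1)}$. Under $e^{-T/2}P$, an increment of $t$ has density $p_\beta$.

An \emph{excursion} is an unoriented walk between two different sites $\gamma_i,\gamma_j$, with interior off $\gamma$, which is not a step of $\gamma$. Define
\[
\Phi(\lambda)=\sum_{\text{excursions}}\mathrm w(\omega)(B_{ij}-1),\qquad q(\lambda)=\E e^{-\Phi(\lambda)}\le1,
\]
and set $q=0$ for paths that intersect themselves. Lemma~\ref{l:line} gives
\begin{equation}\label{rep}
K_\alpha(x)=\int_{X=x}q\,e^{-\alpha T}dP,\qquad
\hat\rho_x(\theta)=\int_{X=x}q\,e^{-T/2+i\theta T}dP .
\end{equation}
By Lemma~\ref{l:inf} we may work on $\Z^d$ and its subgraphs. Moreover $\tau(x)=-\lim_n\frac1n\log K(nx)$ is a norm, and on every subgraph
\begin{equation}\label{mom}
\E F_{xy}^\alpha\le e^{-2\alpha\tau(x-y)}\quad(\alpha\le\tfrac12),\qquad
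\E G_{xy}^\alpha\le C_\alpha e^{-2\alpha\tau(x-y)}\quad(\alpha<\tfrac12).
\end{equation}

\paragraph{Step 2. Cuts.}
Fix a unit vector $v$. Choose $\ell(x)=h\cdot x$ with $|\ell|\le\tau$ and $\ell(v)=\tau(v)$. By symmetry assume $h_1=\max_i|h_i|$. Put $P_h=e^{\ell(X)-T/2}P$. For $\eta>0$,
\begin{equation}\label{Z}
\int q\,e^{-\eta|\lambda|}dP_h\le Z(\eta):=\sum_xK(x)e^{\ell(x)-\eta|x|_1}<\infty .
\end{equation}
Let $0<\delta\le\min(1,h_1/2)$ be the constant of Lemma~\ref{l:good}. For $i\le j$ set
\[
\Delta(i,j)=r_{ij}+\delta(j-i)-2\ell(\gamma_j-\gamma_i).
\]
This is subadditive. A time $m$ is \emph{$A$-good} if $\Delta(i,m)\le A$ and $\Delta(m,j)\le A$ for all $i\le m\le j$.

Let $L$ be a large integer. A step in the direction $+e_1$ is \emph{flat} if its hyperbolic length is at most $e^{-L}$, and \emph{marked} if that length lies in $(e^{-L},2e^{-L}]$. Such steps have $\Delta\le-h_1$. A line is \emph{left regular} if its first $L$ steps are flat and time $0$ is $0$-good. \emph{Right regular} is defined symmetrically. A \emph{cut} is a marked step whose past is right regular and whose future is left regular.

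Removing the cuts leaves \emph{pieces} without cuts. Conversely, join lines without cuts by marked steps, each line being regular on the sides where it is joined. By subadditivity the result is self-avoiding, and its cuts are exactly the joining steps.

\paragraph{Step 3. Factorization.}
Let $\lambda$ have cuts $(m_k,m_k+1)$, $1\le k\le N$. Put $\ell_k=\ell(\gamma_{m_k})$, $\ell_0=-\infty$, $\ell_{N+1}=\infty$. For an interval $J=(a,b)$, $0\le a<b\le N+1$, put $|J|=b-a$ and $S_J=\{\ell_a<\ell\le\ell_b\}$.

For a set $S$, let $q_S$ be $q$ computed in the graph induced on $S$, with the part of $\lambda$ lying in $S$. Write $q_J=q_{S_J}$, and use the index $k$ for the interval $(k,k+1)$. For $L$ large, Lemma~\ref{l:exp} gives
\begin{equation}\label{exp}
q(\lambda)=\sum_{\{J\}}\prod_J\kappa_J,\qquad
\tfrac12q_k\le\kappa_k\le2q_k,\qquad
|\kappa_J|\le30^{1-|J|}\prod_{k=a}^{b-1}\kappa_k .
\end{equation}
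The sum is over partitions of $(0,N+1)$ into intervals. Each $\kappa_J$ depends only on the part of $\lambda$ in $S_J$ and on whether $a=0$ or $b=N+1$. It is invariant under lattice translations and hyperbolic isometries. We now fix $L$.

For $z\in\{\frac12,1\}$ let $\Xi_J(z)$ be the same sum over partitions of $J$, with a factor $z$ for each division point. The numbers $y_n=\Xi_{(a,a+n)}(z)/(z^{n-1}\kappa_a\cdots\kappa_{a+n-1})$, with $y_0=1$, satisfy
\[
y_n=y_{n-1}+\sum_{j=2}^nc_{n,j}\,y_{n-j},\qquad|c_{n,j}|\le15^{1-j}.
\]
By induction $y_n/y_{n-1}\in[0.9,1.1]$. Hence, with $\varrho_J=\Xi_J(\frac12)$,
\begin{equation}\label{pos}
0.9^N\prod_k\kappa_k\le q\le1.1^N\prod_k\kappa_k,\qquad
0<\varrho_J\le0.55^{|J|-1}\prod_{k=a}^{b-1}\kappa_k .
\end{equation}
Writing $1=\frac12+\frac12$ at each division point in \eqref{exp}, we obtain the positive expansion
\begin{equation}\label{thin}
q(\lambda)=\sum_{\{J\}}2^{1-\#\{J\}}\prod_J\varrho_J .
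\end{equation}
We call its division points \emph{renewals}, and its parts \emph{blocks}.

Let $\cK(\eta)=\int\kappa\,e^{\eta|\lambda|}dP_h$, integrated over a marked step followed by a middle piece. By \eqref{Z} and \eqref{pos}, $\sum_N(0.9\,\cK(-\eta))^N<\infty$ for every $\eta>0$. Therefore
\begin{equation}\label{K0}
\cK(0)\le1/0.9 .
\end{equation}

\paragraph{Step 4. Renewal structure.}
By Lemma~\ref{l:gap}(a), $\kappa_k\le2q_k$ is at most a constant times the value of $q$ on the piece alone. By Lemma~\ref{l:gap}(b), initial, middle and final pieces therefore have finite mass with an exponential moment in their length. Also $0.55\,\cK(\eta)<1$ for small $\eta$, by \eqref{K0}.

Let $\M_-,\M,\M_+$ be the measures $\varrho\,dP_h$ on initial, middle and final blocks. The last two include the preceding marked step and its factor $\frac12$. By \eqref{pos} these measures are finite and have exponential moments in the length. The same holds for lines with no renewal. Within a block of length $n$, $t$ varies by at most $Cn$. From \eqref{rep} and \eqref{thin},
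\begin{equation}\label{ren}
e^{\ell(x)}\hat\rho_x(\theta)=\sum_{m\ge0}\phi_m(x,\theta)+O(e^{-c|x|}),
\end{equation}
where $\phi_m(x,\theta)=\int_{X=x}e^{i\theta T}d(\M_-\otimes\M^{\otimes m}\otimes\M_+)$.

For $h'$ near $h$, the sum $\sum_xK(x)e^{h'\cdot x}$ is thus finite exactly when
\[
\mathcal M(h'):=\int e^{(h'-h)\cdot X}d\M<1 .
\]
It is finite at $(1-\eta)h$ and infinite at $(1+\eta)h$, so $\M$ is a probability measure. Finiteness implies $h'\cdot v\le\tau(v)=h\cdot v$. Hence the mean $\bar X=\nabla\mathcal M(h)$ is a positive multiple of $v$.

Long flat lines, with or without one short step $e_j$ in the middle, show that the differences of values of $X$ under $\M$ generate $\Z^d$. So $\mathcal M$ is analytic and strictly convex. By the implicit function theorem there is an analytic map $u\mapsto h(u)$, for directions $u$ near $v$, with $\mathcal M(h(u))=1$ and $\nabla\mathcal M(h(u))$ a positive multiple of $u$. For $\hat x$ near $v$ we replace $h$ by $h(\hat x)$ in $P_h$, in the block measures and in \eqref{ren}.

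Finally, $\varrho\,dP$ is invariant under rotations about the initial spin. For a given $X$, the last spin of a block therefore has a density $k(B)$ under this measure. After multiplication by $e^{-T/2}$, the density of $T$ is $\int k(\cosh T+y^2/2)\,dy$. So under $\M$, \emph{given $X$, the variable $T$ has an even density}.

\paragraph{Step 5. Local limit theorem.}
By aperiodicity and the Riemann--Lebesgue lemma,
\[
\Big|\int e^{i\xi\cdot X+i\theta T}d\M\Big|\le e^{-c|\xi|^2-c(\theta^2\wedge1)}\qquad(\xi\in[-\pi,\pi]^d),
\]
uniformly under small exponential tilts. Fourier inversion in $\xi$, after a tilt in the direction of $y=x-m\bar X$, gives for $m\ge1$
\begin{equation}\label{gauss}
|\phi_m(x,\theta)|\le Cm^{-d/2}e^{-cm(\theta^2\wedge1)}e^{-c\min(|y|^2/m,\,|y|)} .
\end{equation}
Also $\phi_0$ is exponentially small in $|x|$.

Let $\mathcal N_m$ be the centered Gaussian density with covariance $m\operatorname{Cov}X$. Since $T$ is centered and uncorrelated with $X$, a Taylor expansion in the same Fourier integral gives
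\[
\phi_m(x,\theta)=|\M_-||\M_+|\,\mathcal N_m(y)\,e^{-\frac12m\theta^2\int T^2d\M}+o(m^{-d/2})
\]
for $\theta=O(m^{-1/2})$. Sum over $m$, using \eqref{gauss} for domination. We get $\tau(x)=h(\hat x)\cdot x$ and
\begin{equation}\label{master}
\begin{aligned}
|x|^{\frac{d-1}2}e^{\tau(x)}\,|\hat\rho_x(\theta)|&\le Ce^{-c|x|(\theta^2\wedge1)},\\
|x|^{\frac{d-1}2}e^{\tau(x)}\,\hat\rho_x\big(\theta/\sqrt{|x|}\big)&=\Psi(\hat x)e^{-\Sigma(\hat x)\theta^2/2}+o(1),
\end{aligned}
\end{equation}
locally uniformly in $\theta$ in the second line. Here
\[
\Sigma=|\bar X|^{-1}\int T^2d\M,\qquad
\Psi=|\M_-||\M_+|\int_\R\mathcal N_{1/|\bar X|}(u\bar X)\,du .
\]
Both are positive and analytic in $\hat x$. Finitely many neighborhoods cover the sphere, so \eqref{master} holds uniformly in the direction.

\paragraph{Step 6. The three asymptotics.}
Part (c) is \eqref{master} at $\theta=0$.

For (a), condition on $V$ off $0$. By (P2), $G_{00}$ has conditional mean $1/\check\ve_0$, where $\check\ve_0=\sum_j\ve_jF_{j0}$. Thus
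\begin{equation}\label{GF}
\langle G_{0x}\rangle=\Big\langle\frac{F_{x0}}{\sum_j\ve_jF_{j0}}\Big\rangle
\le\E\frac{F_{x0}}{\ve_0+\ve_xF_{x0}} .
\end{equation}
The inequality uses \eqref{C2} and (P3), and the last average is on $\Z^d$. Multiplied by $\sqrt{\ve_0\ve_x}$, it equals
\[
\int\frac{\rho_x(t)\,dt}{2\cosh((t-t')/2)},\qquad t'=\log(\ve_0/\ve_x).
\]
This is a convolution of even unimodal functions, so it is largest at $t'=0$. That value is approached by taking two equal pinnings that tend to zero, and then $\Lambda\uparrow\Z^d$. The supremum in (a) therefore equals
\[
\E\frac{F_{x0}}{1+F_{x0}}=\frac12\int\frac{\hat\rho_x(\theta)}{\cosh\pi\theta}\,d\theta ,
\]
and (a) follows from \eqref{master}.

For (b), attach two leaves to $0$ and $x$, with weights $\ve_0$ and $\ve_x$. The effective weight between the leaves is $w=\ve_0\ve_xG_{0x}$, with $G$ distributed as under $\mu$. Let $\rho=\E p_w$. The leaves add two independent steps to each line and do not change $q$, so $\hat\rho=\hat p_{\ve_0}\hat p_{\ve_x}\hat\rho_x$. With $k(u)=2^{-1/2}\sinh u\,(\cosh u-1)^{-3/2}$ one has
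\[
\int_0^\infty(p_w(0)-p_w(u))\,k(u)\,du=w,\qquad
\int_0^\infty(1-\cos\theta u)\,k(u)\,du=\pi\theta\tanh\pi\theta .
\]
Since $\hat p_\ve$ decays rapidly, Fourier inversion gives
\[
\ve_0\ve_x\langle G_{0x}\rangle=\frac12\int\theta\tanh(\pi\theta)\,\hat p_{\ve_0}(\theta)\hat p_{\ve_x}(\theta)\hat\rho_x(\theta)\,d\theta .
\]
Let $\Lambda\uparrow\Z^d$ and apply \eqref{master}. This proves (b). \qed

\medskip
The identity in \eqref{GF} holds for every $\beta$. With two equal vanishing pinnings, \eqref{DSb} therefore gives $\E[F_{x0}/(1+F_{x0})]\le2Ce^{-c|x|}$ in every volume. By Cauchy--Schwarz, $K^\Lambda(x)^2$ is at most twice this average. This proves Remark 1.

\subsection{The lemmas}\label{s:lem}

In the first two lemmas $\Lambda$ is finite. For a set $S$ carrying spins, put
\[
\Phi_S=\sum_{\{i,j\}\subset S}\check W_{ij}(B_{ij}-1),
\]
where $\check W$ is obtained by eliminating $S^c$. Edges inside $S$ do not affect the law of $V$ off $S$. So statements about $\Phi_S$ also apply to $\Phi(\lambda)$.

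\begin{lemma}\label{l:cor}
Let $f,f'$ be test functions and let $U\cap S=\emptyset$.
\begin{enumerate}
\item[(a)] If $Y\ge0$ depends only on $V_U$, then $\E[Ye^{-\Phi_S}]$ is nonincreasing in the weight of every edge that does not meet $U$.
\item[(b)] We have
\begin{align}
\E[f(F_{xz})f'(F_{yz})]&\ge\E f(F_{xz})\,\E f'(F_{yz}),\label{C1}\\
\langle f(F_{xz})\rangle&\le\E f(F_{xz}).\label{C2}
\end{align}
\item[(c)] Let $\E'$ refer to weights that agree with $W$ on all edges meeting $U$, and let $\Theta=\E'[e^{-\Phi_S}\mid V_U]$. Then
\begin{equation}\label{C3}
\E[\Theta f(Y)]\le\E\Theta\;\E f(Y)
\end{equation}
for $Y=G_{xy}$, and for $Y=F_{xz}$ with $z\notin U$.
\end{enumerate}
\end{lemma}

\paragraph{Proof.}
(a) Fix the edge $e$ and condition on $V$ outside $S\cup e$. By (P2) we may assume $Y=1$ and $S^c\subset e$. The case $S^c=\emptyset$ is trivial.

Embed the hyperbolic plane in Minkowski space, so that $\sigma\cdot\sigma'=B$. For $j\notin S$ put $\xi_j=\sum_{i\in S}W_{ji}\sigma_i$, $|\xi_j|=\sqrt{\xi_j\cdot\xi_j}$ and $\bar\ve_j=\sum_{i\in S}W_{ji}$. Up to a factor that does not involve $W_e$,
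\[
\E e^{-\Phi_S}=e^{\sum_j\bar\ve_j}\int\exp\Big(-\frac12\sum_{j,k\notin S}(D_{S^c}^{-1})_{jk}\,\xi_j\cdot\xi_k\Big)\,d\nu^{W_{S^cS^c},0}.
\]
If $S^c=\{j\}$, this equals $e^{\bar\ve_j-|\xi_j|}$. It is nonincreasing in $W_{ji}$ because $\sigma_i\cdot\xi_j\ge|\xi_j|$. If $S^c=e=\{1,2\}$, write $\xi_1\cdot\xi_2=|\xi_1||\xi_2|\cosh r$. The sum in the exponent is then $(y_+,D_{S^c}^{-1}y_-)$ with $y_\pm=(|\xi_1|,e^{\pm r}|\xi_2|)$, and (P3) applies.

(b), (c) Call $Y$ \emph{increasing on $U$} if, for every $A\subset U$, $\E[Y\mid V_A]$ is nondecreasing in each $1/V_i$, $i\in A$. Take two bounded variables that are increasing on $U$, one of them $V_U$-measurable, and reveal the sites of $U$ one at a time. At each stage the two martingale increments are monotone functions of the same real variable. Hence the covariance is nonnegative.

Given $V_A$, we can write $(y,Gy')=c+(\check y,\check G\check y')$ and $F_{xz}=\sum_j\check y_j\check F_{jz}$, the latter for $z\notin A$. The coefficients $c,\check y,\check y'$ and the weights $\check W$ are nonnegative and nondecreasing in each $1/V_i$. By (P2) and (P3), $f((y,Gy'))$ is increasing on $\Lambda$ and $f(F_{xz})$ is increasing on $\Lambda\setminus\{z\}$. By (a), $-\Theta$ is increasing on $U$. This last property depends only on the law of $V_U$, which is the same under $\E$ and $\E'$.

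This proves \eqref{C1} and \eqref{C3}. For \eqref{C2}, note that $d\nu^{W,\ve}/d\nu^{W,0}$ is proportional to $e^{-(\ve,G\ve)/2}$. \qed

\begin{lemma}\label{l:line}
Let $\Lambda$ be connected and $0<\alpha<1$.
\begin{enumerate}
\item[(a)] Given a line and $V$, extend $t$ off $\gamma$ by requiring $(De^t)_j=0$ for $j\notin\gamma$. For every $f\ge0$,
\[
\E f\big((F_{j0})_j\big)=\int_{X=x}e^{-T}\,\E\big[e^{-\Phi}f(e^t)\big]\,dP .
\]
In particular \eqref{rep} holds.
\item[(b)] For every line $\lambda'$, with $K_\alpha$ now denoting the limit $\Lambda\uparrow\Z^d$,
\[
\int_{X(\lambda)=x}q(\lambda'\lambda)\,e^{-\alpha T(\lambda)}P(d\lambda)\le q(\lambda')K_\alpha(x).
\]
\item[(c)] If $\sum_xK_\alpha(x)e^{h'\cdot x}<\infty$, then for some $\eta>0$, uniformly in $\Lambda$ and $\lambda'$,
\[
\int q(\lambda'\lambda)\,e^{h'\cdot X(\lambda)-\alpha T(\lambda)+\eta|\lambda|}P(d\lambda)\le Cq(\lambda').
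\]
The sum is finite if $\sum_{|x|_\infty=n}K_\alpha(x)e^{h'\cdot x}<1$ for some $n\ge1$.
\end{enumerate}
\end{lemma}

\paragraph{Proof.}
Let $S\ne\emptyset$ carry spins, let $U=S^c$, and let $\mathcal A=\sum_eW_e(B_e-1)$, summed over all edges. We claim that
\begin{equation}\label{key}
\E[e^{-\Phi_S}f(e^t)]=\int\prod_{j\in U}\frac{d\sigma_j}{2\pi}\;e^{-\mathcal A}\det D_U\;f(e^t).
\end{equation}
On the left, $t$ is extended off $S$ as in (a). On the right, $V_j=\sum_kW_{jk}e^{t_k-t_j}$.

Use the latter formula at all sites, so that $De^t=0$, and put $y_j=e^{t_j}s_j$. Then $\mathcal A=\frac12(1,D1)+\frac12(y,Dy)$. The Schur complement $\check D$ on $S$ also annihilates $e^t$, so likewise $\Phi_S=\frac12(1,\check D1)+\frac12(y,\check Dy)$. Complete both squares on $U$. The first produces the exponent in the density of $V_U$. Integrating the second over $y_U$ gives $(2\pi)^{|U|/2}(\det D_U)^{-1/2}$. Finally, $t_U\mapsto V_U$ is a bijection onto $\{D_U>0\}$ with Jacobian $\det D_U$. This proves \eqref{key}.

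For $z\in S$ and $x\in U$, let $\psi_x=\sum_j(D_U^{-1})_{xj}W_{jz}$. The cycle expansion of the determinant \cite[Lemma 2]{DS} gives
\[
\psi_x\det D_U=\sum_\gamma\beta^{|\gamma|}\det D_{U\setminus\gamma},
\]
summed over self-avoiding paths from $z$ to $x$ in $U\cup\{z\}$. Applying \eqref{key} to $S$ and to $S\cup\gamma$,
\begin{equation}\label{key2}
\E[e^{-\Phi_S}\psi_xf(e^t)]=\sum_\gamma\int\prod_{j\in\gamma\setminus\{z\}}\frac{\beta\,d\sigma_j}{2\pi}\;\E[e^{-\Phi_{S\cup\gamma}}f(e^t)] .
\end{equation}
The same computation works for unequal weights.

For (a), take $S=\{0\}$, so that $e^{t_j}=\psi_j=F_{j0}$.

For (b), let $S$ be the path of $\lambda'$ and $z$ its last site. By an isometry assume $t_z=0$. Then $e^{t_x}\ge\psi_x$ and $\psi_x\le F_{xz}$. Take $f=e^{-\alpha t_x}$ in \eqref{key2}. The left side is at most $\E[e^{-\Phi_S}F_{xz}^{1-\alpha}]$. Now use \eqref{C3}, (P3) and $K_{1-\alpha}=K_\alpha$.

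For (c), write $e^{\eta n}=\sum_{A\subset\{1,\dots,n\}}(e^\eta-1)^{|A|}$. Split $\lambda$ at the times in $A$ and apply (b) repeatedly. The resulting geometric series converges for small $\eta$. For the last claim, split a line each time it has moved a further distance $n$, and apply (b) in the same way. \qed

\begin{lemma}\label{l:inf}
Assume \eqref{loc}. Then Lemma~\ref{l:cor}(a), \eqref{C1} and \eqref{C3} hold on subgraphs of $\Z^d$, and \eqref{rep} and Lemma~\ref{l:line}(b),(c) hold on $\Z^d$. The function $\tau$ is a norm, and \eqref{mom} holds.
\end{lemma}

\paragraph{Proof.}
By Lemma~\ref{l:line}(c), $K(x)\le Ce^{-c|x|}$. For a subgraph $\Gamma$, the marginals in (P2) are consistent and define an average $\E_\Gamma$. We define $G$, $F$ and $\check W$ by their walk sums. The law of $V$ on a box is the same for $\Gamma$ and for $\Gamma\cap\Lambda$, once $\Lambda$ contains the box and its neighbors.

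The walks that leave the box of radius $R$ contribute at most $\sum_{|u|_\infty>R}F_{xu}G_{uy}$ to $G_{xy}$. By Cauchy--Schwarz and (P3), the moment of order $\frac18$ of this sum tends to $0$ as $R\to\infty$, uniformly in $\Lambda$. So every walk sum with fixed end points is close in probability to a local function of $V$, uniformly in $\Lambda$. All the statements therefore pass to the limit, as do the consequences of (P2) listed earlier. For conditional expectations, test against local functions. For integrals over lines, Lemma~\ref{l:line}(c) controls the long lines uniformly.

Take moments of order $\alpha<\frac12$ in \eqref{res} and use \eqref{C1}. The factor $\E|\zeta|^{-2\alpha}$ cancels, leaving $K_\alpha(x+y)\ge K_\alpha(x)K_\alpha(y)$. Let $\alpha\uparrow\frac12$. Then $\tau$ exists, is a norm, and $K\le e^{-\tau}$. Jensen's inequality and (P3) give \eqref{mom}. \qed

\medskip
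The next lemma is a strict form of \eqref{mom}. It will ensure that distances between spins grow more slowly than excursion weights decay.

\begin{lemma}\label{l:strict}
For $\alpha=\frac12-\frac1{16d}$ we have $\sum_xK_\alpha(x)e^{2\alpha\ell(x)}<\infty$.
\end{lemma}

\paragraph{Proof.}
Suppose not. Put $Y_x=F_{x0}e^{2\ell(x)}$, so that $\E\sqrt{Y_x}\le1$. Let
\[
s_n(M)=\sum_{|x|_\infty\le n}\E\sqrt{Y_x\wedge M}\ \le(2n+1)^d .
\]
By Lemma~\ref{l:line}(c), $\sum_{|x|_\infty\le n}\E Y_x^\alpha\ge n$. Also
\[
Y^\alpha\le n^{-d}+n^{1/4}\sqrt{Y\wedge n^{16d^2}}+n^{-d}\sqrt Y .
\]
Hence $s_n(n^{16d^2})\ge n^{1/2}$ for large $n$. We show that for each $p>0$ and all large $n$, with $M=n^p$ and $H=n^{2p+8d}$,
\begin{equation}\label{dbl}
s_{2n}(M^2H)\ge(\log n)^{-2d-2}s_n(M)^2-1 .
\end{equation}
Finitely many iterations of \eqref{dbl} contradict the upper bound on $s_n$.

Let $E_z=\{H\le G_{zz}\le2H\}$, so that $\PP(E_z)\ge cH^{-1/2}$. Let $N$ count the sites $|z|_\infty\le n$ at which $E_z$ occurs, and put $k=(2\log^2n+1)^d$.

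On $E_z\cap E_u$, \eqref{res} gives $G^{(z)}_{uu}\ge H/2$ or $F_{uz}\ge\frac12$. Both events are independent of $E_z$. Summing over $|u-z|_\infty>\log^2n$,
\[
\PP(N>k\mid E_z)\le Cn^d\big(H^{-1/2}+e^{-c\log^2n}\big)\le Cn^{-3d}/M .
\]
Put $Y'=F_{0z}e^{2\ell(z)}$ and $Y''=F_{yz}e^{2\ell(y-z)}$. They are distributed as $Y_z$ and $Y_{y-z}$, and the pair is independent of $E_z$. Since $G_{0y}e^{2\ell(y)}=Y_yG_{00}$, \eqref{res} gives
\[
\sqrt{(Y_yG_{00})\wedge M^2H}\ \ge\ \frac{\sqrt H}{k}\sum_{|z|_\infty\le n}1_{E_z}1_{N\le k}\sqrt{Y'\wedge M}\sqrt{Y''\wedge M}.
\]
Take averages, use \eqref{C1}, and sum over $|y|_\infty\le2n$. The right side gives at least $ck^{-1}s_n(M)^2-o(1)$.

On the left, $G_{00}=\zeta^{-2}$ is independent of $Y_y$. Splitting at $|\zeta|=n^{-d-1}(M^2H)^{-1/2}$ bounds the left side by $C\log n\;s_{2n}(M^2H)+o(1)$. This proves \eqref{dbl}. \qed

\begin{lemma}\label{l:good}
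There are $\delta,A,\eta>0$ such that $\int q\,e^{\eta|\lambda|}dP_h<\infty$, where the integral is over lines with fewer than $|\lambda|/2$ times that are $A$-good.
\end{lemma}

\paragraph{Proof.}
Let $(r,\phi)$ be polar coordinates of the last spin about the first one, and let
\[
\mathcal P_\xi=(\cosh r-\sinh r\cos(\phi-\xi))^{-1}\asymp e^{-r}(e^{-r}+|\phi-\xi|)^{-2}
\]
be the Poisson kernel, normalized so that $\mathcal P_0=e^{-T}$. Put $\eta_0=1/(16d)$. By Lemmas~\ref{l:strict} and \ref{l:line}(c) and rotation invariance, there is $\eta_1>0$ such that for all $\xi$
\[
\int q(\lambda'\lambda)\,e^{(1-2\eta_0)\ell(X)+\eta_1|\lambda|}\,\mathcal P_\xi^{1/2+\eta_0}P(d\lambda)\le Cq(\lambda').
\]
Let $0<\eta_2<\eta_0$ and $\eta_3=\eta_0-\eta_2$. Restricting to $|\xi-\phi|\le e^{-r}$ shows that
\[
\int_{-\pi}^\pi\mathcal P_\xi^{1/2+\eta_0}|\xi|^{\eta_2-1}d\xi\ \ge\ c\,e^{(\eta_3-1/2)r}(e^{-r}+|\phi|)^{-1}\ \ge\ c'e^{\eta_3r-T/2}.
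\]
Choose $\eta_2$ and $\delta$ so small that $2\eta_2h_1+\eta_3\delta\le\eta_1/2$. Then
\begin{equation}\label{bad}
\int q(\lambda'\lambda)\,e^{\eta_3\Delta(0,|\lambda|)+\eta_1|\lambda|/2}P_h(d\lambda)\le Cq(\lambda').
\end{equation}

Every time that is not good lies in an interval $[i,j]$ with $\Delta(i,j)>A$. In a minimal cover by such intervals, the odd ones are disjoint, and so are the even ones. Each line under consideration therefore has disjoint intervals of this kind with total length $n'\ge|\lambda|/8$. With $\eta=\eta_1/32$ we have $e^{\eta|\lambda|}\le e^{-\eta|\lambda|+\eta_1n'/2}$.

Apply \eqref{bad} on these intervals and Lemma~\ref{l:line}(b) between them. The integral is at most $\sum_kZ(\eta)^{k+1}(Ce^{-\eta_3A})^k$, which is finite for large $A$. \qed

\begin{lemma}\label{l:exp}
For $L$ large, \eqref{exp} holds, also if only a subset of the cuts is used.

Let $N\ge1$. Let $f,f'$ be bounded by $1$ and depend only on $V$ at the interior sites, off $\gamma$, of the first and the last slab respectively. Then $\E[e^{-\Phi}ff']$ has the same expansion, with the first and last factors modified. The modified factors are bounded by $4\cdot30^{1-|J|}\prod_k\kappa_k$.
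\end{lemma}

\paragraph{Proof.}
The \emph{wall} at the $k$th cut is $\Pi_k=\{\ell_k-h_1<\ell\le\ell_k+h_1\}$, and $\Pi_0=\Pi_{N+1}=\emptyset$. It separates the lattice and meets $\gamma$ only in the two ends of the cut. Also $m_{k+1}-m_k>L$. For $J=(a,b)$, the interior of $S_J$ is $U_J=S_J\setminus(\Pi_a\cup\Pi_b)$. Let $\cF_J$ be generated by $V$ on $U_J\setminus\gamma$.

Let $Y_J$ be the factor of $e^{-\Phi}$ due to the excursions contained in $U_J$, and put $\Theta_J=\E_{S_J}[e^{-\Phi}\mid\cF_J]$. Then $\Theta_J\le Y_J$. By Lemma~\ref{l:cor}(a),
\[
\E\Theta_J=q_J\le Q_J:=\prod_{k=a}^{b-1}q_k .
\]
In this proof constants do not depend on $L$, and $\eta$ denotes quantities of the form $Ce^{-cL}$.

\smallskip\noindent\emph{(i) Excursions that meet walls are light.}
Let $\hat\E$ be either $\E_{S_J}$ reweighted by $\Theta_J$, or $\E$ reweighted by a product of $\Theta$'s over disjoint intervals. Put
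\[
g(x,y)=1_{|x-y|\le1}+\sum_{|x'-x|\le1,\ |y'-y|\le1}G_{x'y'} .
\]
The walks from $x$ to $y$ have total weight at most $Cg(x,y)$, with or without the factors $1/V$ of their end points. Let $\vt=\frac18$. By \eqref{C3} and \eqref{mom},
\begin{equation}\label{g}
\|g(x,y)^\vt\|_3:=\big(\hat\E\,g(x,y)^{3\vt}\big)^{1/3}\le Ce^{-2\vt\tau(x-y)} .
\end{equation}

Put $\varphi_{ij}=|2\ell(\gamma_j-\gamma_i)-\delta(j-i)/4|$, which satisfies the triangle inequality. If $j=m_k$, then
\[
\varphi_{ij}=2|\ell(\gamma_j-\gamma_i)|-\tfrac14\delta|j-i|\ \ge\ r_{ij}+\tfrac34\delta|j-i| .
\]
Consequently, for all times $i,j$ and all cuts $k,k'$,
\begin{equation}\label{Bij}
B_{ij}-1\le e^{-\delta L/2}\exp(\varphi_{im_k}+\varphi_{m_km_{k'}}+\varphi_{m_{k'}j}).
\end{equation}
Indeed, this is immediate if the three time differences add up to at least $L$. Otherwise $r_{ij}\le2Le^{-L}$.

Since $\tau\ge|\ell|$, \eqref{g} also gives, whenever $|\ell(x-\gamma_i)|\le h_1$,
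\begin{equation}\label{sum}
e^{\vt\varphi_{im_k}}\sum_{u\in\Pi_k}\|g(x,u)^\vt\|_3\le C(1+|i-m_k|)^de^{-\vt\delta|i-m_k|/4}.
\end{equation}
Let $\Phi_{kk'}$ be the contribution of any family of excursions that meet both $\Pi_k$ and $\Pi_{k'}$. Split each excursion at these two visits. H\"older's inequality, \eqref{Bij} and \eqref{sum} give
\begin{equation}\label{long}
\hat\E\,\Phi_{kk'}^\vt\le Ce^{-\vt\delta L/2}e^{-c|m_k-m_{k'}|}\le\eta^{1+|k-k'|}.
\end{equation}

\smallskip\noindent\emph{(ii) Bad intervals.}
Estimate \eqref{long} holds under the weight $\Theta_J$, whereas $q$ involves $Y_J$. We compare the two outside a small event. For $1\le b\le N$ and $u\in\Pi_b\cap S_J$, let
\[
H_{ab}(u)=e^{-\delta L/4}\sum_{i:\,\gamma_i\in U_J}e^{\varphi_{im_b}}\sum_\omega\mathrm w(\omega),\qquad H_{bb}=0,
\]
where $\omega$ runs over the walks from $\gamma_i$ to $u$ with interior in $U_J\setminus\gamma$. Put
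\[
x_J^+=\sum_u\big(H_{ab}(u)-H_{a+1,b}(u)\big)^\vt ,
\]
and define $x_J^-$ symmetrically at $\Pi_a$. Let $x_J^0=\E_{S_J}[\Phi_{ab}^\vt\mid\cF_J]$, where $\Phi_{ab}$ counts all excursions in $S_J$ that meet both walls. Terms referring to an empty wall are zero.

The sum $x_J=x_J^++x_J^-+x_J^0$ is $\cF_J$-measurable. For $|J|\ge2$, the walks counted in $x_J^+$ meet $\Pi_{a+1}$. So \eqref{sum} and \eqref{long} give $\hat\E x_J\le\eta^{|J|}$. Call $J$ \emph{bad} if $x_J>c_02^{-|J|}$, where $c_0$ is a small constant. Then
\begin{equation}\label{pbad}
\E[\Theta_J;\ J\text{ bad}]\le\eta^{|J|}q_J .
\end{equation}

Suppose that no subinterval of $J$ sharing with $J$ an end point in $\{1,\dots,N\}$ is bad. We claim that
\begin{equation}\label{YT}
Y_J\le2\Theta_J .
\end{equation}
By telescoping, $\sum_uH_{ab}(u)^\vt\le c_0$. Split the excursions in $S_J$ that meet $\Pi_b$ but not $\Pi_a$ at their first and last visits to $\Pi_b$. By \eqref{Bij} they contribute at most
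\[
\sum_{u,u'}H_{ab}(u)G_{uu'}H_{ab}(u')+\sum_uH_{ab}(u)F_{uz},\qquad z=\gamma_{m_b}.
\]
The sites $u,u',z$ lie outside $U_J$, and $G_{uu'}\le\sqrt{G_{uu}G_{u'u'}}$. So $G_{uu'}^\vt$ and $F_{uz}^\vt$ have bounded means given $\cF_J$. The wall $\Pi_a$ is treated in the same way, and $x_J^0\le c_0$. Since $1-e^{-y}\le y^\vt$, we get $\Theta_J\ge(1-Cc_0)Y_J$. This proves \eqref{YT}.

\smallskip\noindent\emph{(iii) Merging.}
Call $\cB\subset\{1,\dots,N\}$ \emph{valid} if no point of $\cB$ is an end point of a bad interval whose interior avoids $\cB$. The empty set is valid, and unions of valid sets are valid. So there is a largest valid set $\cB^*$.

Both the validity of $\cB$ and the absence of a larger valid set can be checked separately in each of the intervals $I$ into which $\cB$ divides $(0,N+1)$. Hence
\[
1_{\cB^*=\cB}=\prod_I\chi_I ,
\]
where $\chi_I$ is an $\cF_I$-measurable indicator that depends only on which subintervals of $I$ are bad. If $\chi_I=1$, then \eqref{YT} holds for $I$. Moreover, every interior point of $I$ is an end point of a bad subinterval of $I$, since otherwise it could be added to $\cB$.

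In that case $I$ contains disjoint bad intervals of total length at least $(|I|-1)/4$. There are at most $3^{|I|}$ such families. For each family, delete the edges of $S_I$ that cross a level $\ell_k$ not interior to one of its members. By Lemma~\ref{l:cor}(a) and \eqref{pbad},
\begin{equation}\label{chi}
\E[\Theta_I\chi_I]\le3^{|I|}\eta^{(|I|-1)/4}Q_I .
\end{equation}

\smallskip\noindent\emph{(iv) Expansion.}
For $J=(a,b)$ and $\cC\subset\{a+1,\dots,b-1\}$, put
\[
\mathcal D_{J,\cC}=\sum_{\cC'\subset\cC}(-1)^{|\cC\setminus\cC'|}e^{-\Phi[\cC']} .
\]
Here $\Phi[\cC']$ counts the excursions in $U_J$ that meet some wall of $\cC'$ and no wall of $\cC\setminus\cC'$. Define
\[
\kappa_J=\sum_{\cC}\E\Big[\mathcal D_{J,\cC}\prod_I\chi_IY_I\Big],
\]
where $I$ runs over the intervals into which $\cC$ divides $J$. On the event $\cB^*=\cB$, apply inclusion--exclusion over the walls of $\cB$. The regions separated by the unused walls are independent, and we obtain the identity in \eqref{exp}. For a unit interval $\kappa_k=\E[\chi_kY_k]$. This lies between $(1-\eta)q_k$ and $2q_k$ by \eqref{pbad} and \eqref{YT}.

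To bound $\mathcal D_{J,\cC}$, group the excursions according to the first and last walls $k\le k'$ of $\cC$ that they meet. Given $V$, declare each $[k,k']$ open independently, with probability $1-e^{-\Phi_{kk'}}$. Then $e^{-\Phi[\cC']}$ is the probability that no open interval has all its points of $\cC$ in $\cC'$. The alternating sum cancels unless the open intervals cover $\cC$. So $|\mathcal D_{J,\cC}|\le2^{|\cC|}\pi_\cC$, where $\pi_\cC$ is the conditional probability of a cover.

The odd or the even members of a minimal cover contain half of $\cC$, and any two of them are separated by a wall of $\cC$. The corresponding $\Phi_{kk'}$ are therefore independent under the weight $\prod_I\Theta_I$. By \eqref{long},
\[
\E\Big[\pi_\cC\prod_I\Theta_I\Big]\le3^{|\cC|}\eta^{|\cC|/2}Q_J .
\]
Combine this with \eqref{YT} and \eqref{chi} by Cauchy--Schwarz. Since $\sum_I(|I|-1)=|J|-1-|\cC|$,
\[
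|\kappa_J|\le C^{|J|}\eta^{(|J|-1)/8}Q_J .
\]
For $L$ large this gives \eqref{exp}. Inserting $f$ and $f'$ changes neither the independence nor the upper bounds. \qed

\begin{lemma}\label{l:gap}
\begin{enumerate}
\item[(a)] Let $S=\{y<\ell\le y'\}$. Assume that $y=-\infty$, or that time $0$ is $A'$-good and $|y-\ell(\gamma_0)|\le A'$. Assume the same for $y'$ and the last time. Then $q_S(\lambda)\le C(A')\,q(\lambda)$.
\item[(b)] For some $\eta>0$, $\int q\,e^{\eta|\lambda|}dP_h<\infty$, where the integral is over lines without cuts.
\end{enumerate}
\end{lemma}

\paragraph{Proof.}
(a) Define $U$, $Y$ and $\Theta$ for $S$ as in Lemma~\ref{l:exp}. Let $\Phi'$ count the excursions not contained in $U$. Then
\[
q=\E[Ye^{-\Phi'}]\ge\E[\Theta e^{-\Phi'}]=q_S\,\hat\E e^{-\Phi'} .
\]
Such an excursion either meets one of the two walls of $S$, or has both ends within a bounded number of steps of the same end of the line. For the left wall use $r_{0i}\le A'+2\ell(\gamma_i)-\delta i$ and \eqref{g}, as in \eqref{sum}. The right wall is symmetric. This gives $\hat\E(\Phi')^\vt\le C$, and hence $\hat\E e^{-\Phi'}\ge c$.

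(b) First, lines that are regular on both sides and have at most $N_0$ cuts have finite mass under $q\,dP_h$. Indeed, Lemma~\ref{l:cor}(a) gives $q\le\prod_k2\kappa_k$, with every piece treated as a middle piece, and \eqref{K0} applies.

By Lemma~\ref{l:good} we need only consider lines with at least $|\lambda|/2$ times that are $A$-good. Fix a large $M\ge L$. In each such line choose a set $\mathcal T$ of at least $|\lambda|/2M$ good times, at mutual distance at least $M$.

For $m<m'$ in $\mathcal T$, let $i$ and $i'$ be the first times in $[m,m']$ at which $\ell(\gamma)$ is minimal and maximal. Goodness gives $i-m\le A/\delta$ and $m'-i'\le A/\delta$. It also gives $\Delta(i,j)\le2A$ and $\Delta(j,i')\le2A$ for $i\le j\le i'$. Call the part of $\lambda$ between $i$ and $i'$ a \emph{bridge}. Adding $M$ flat steps at each end of a bridge yields a self-avoiding line that is regular on both sides.

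This extended line has at most $N_0=N_0(A,\delta,h)$ cuts. To see this, note that in $\lambda$ we have $\Delta(j,i)\le C$ for $j\le i$, and $\Delta(i',j)\le C$ for $j\ge i'$. Each cut contributes at most $-h_1$ to $\Delta$. So a cut with more than $C/h_1+1$ other cuts on each side would be a cut of $\lambda$, and $\lambda$ has none.

Now take $m_1<\dots<m_k$ in $\mathcal T$ and put $A'=A+h_1A/\delta$. Remove from the lattice all sites whose level is in $(\ell(\gamma_{m_j})-A',\ell(\gamma_{m_j})+A']$ for some $j$. This leaves two half-spaces and $k-1$ slabs. Each slab meets $\gamma$ only in the corresponding bridge, and each half-space only in the part before $m_1$ or after $m_k$.

By Lemma~\ref{l:cor}(a) and part (a), $q(\lambda)$ is at most $C^k$ times the product of $q$ over the two end parts and the extended bridges. This holds for any choice of the added flat steps, so we may average over them. The extended bridges have finite total mass by the first paragraph. The connecting stretches have bounded length, and hence finite mass. Expanding $(1+p)^{|\mathcal T|}$ as a sum over subsets, we get for every $\eta>0$
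\[
\int q\,e^{-\eta|\lambda|}(1+p)^{|\mathcal T|}dP_h\le Z(\eta)+Z(\eta)^2\sum_{k\ge1}(Cp)^k ,
\]
with $C$ independent of $\eta$ and $p$. Take $p<1/C$, and then $\eta\le\log(1+p)/4M$. \qed

\section{Proof of Theorem \ref{t2}}

We use the renewal structure of Section 2. The new feature is that $t$ is now forced to stay low along the line. We write $[x]=(1+|x|)^{(d+2)/2}$, and $o_R(1)$ for quantities that vanish as $R\to\infty$, uniformly in $x$.

\paragraph{Step 1. The limit.}
By \eqref{GF}, $\ve\langle G_{0x}\rangle=\langle F_{x0}/\sum_jF_{j0}\rangle$. By (P2), the law of $V$ on a fixed box converges in total variation. The walks that leave the box of radius $R$ contribute at most $\sum_j\sum_{|u|_\infty>R}F_{ju}F_{u0}$ to the denominator. By \eqref{C2} and \eqref{mom}, the moment of order $\frac14$ of this sum is $o_R(1)$. Hence the limit exists and equals $\mathcal G(x)=\E[F_{x0}/\sum_jF_{j0}]$.

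Let $\tilde\E$ be $\E$ reweighted by $e^{-\Phi(\lambda)}$. Lemma~\ref{l:line}(a), extended to $\Z^d$ as in Lemma~\ref{l:inf}, gives
\begin{equation}\label{unif}
e^{\tau(x)}\mathcal G(x)=\int_{X=x}\tilde\E\big[e^{T/2}/\cS\big]\,q\,dP_{h(\hat x)},\qquad
\cS=\sum_{i=0}^{|\lambda|}z_ie^{t_i}.
\end{equation}
Here $z_i-1$ is the total weight, including the initial factor $1/V$, of the nontrivial walks that end at $\gamma_i$ and otherwise avoid $\gamma$. Let $z_i^R$ count only the walks that stay within distance $R$ of $\gamma_i$. By \eqref{g}, for small $\alpha>0$ and uniformly in $\lambda$,
\begin{equation}\label{zi}
\tilde\E z_i^\alpha\le C,\qquad\tilde\E(z_i-z_i^R)^\alpha=o_R(1).
\end{equation}
Fix a sequence $x\to\infty$ with $\hat x\to v$. It suffices to show that $[x]$ times \eqref{unif} converges to a positive limit along every such sequence. Continuity of $\Psi_*$ and uniformity then follow by compactness. Since $e^{T/2}/\cS\le1$, lines without renewal are negligible.

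\paragraph{Step 2. The walk and its maximum.}
Let $(X_m,T_m)$ be the random walk with step law $\M$, write $\mathsf E$ for its average, and put $\bar T_m=\max_{0\le k\le m}T_k$. For $\alpha,\alpha'>0$, Spitzer's identity \cite{Sp}, applied to the step law tilted in $X$, gives
\[
N(y):=\sum_{m\ge0}\mathsf E\big[e^{-\alpha\bar T_m-\alpha'(\bar T_m-T_m)};X_m=y\big]=\sum_{j\ge0}\frac{n^{*j}(y)}{j!},
\]
where
\[
n(y)=\sum_{m\ge1}\frac1m\,\mathsf E\big[e^{-\alpha T_m^+-\alpha'T_m^-};X_m=y\big].
\]
Call a function \emph{tame} if it is $O(1/[y])$ and its sum over $|y|>R$ is $o_R(1)$. Tame functions are closed under convolution. In the convolution of two of them at $x$, the terms with $|y|\ge R$ and $|x-y|\ge R$ contribute $o_R(1)/[x]$.

The Fourier transform of $e^{-\alpha t^+-\alpha't^-}$ is integrable. So Step 5 of Section 2, without the end blocks, shows that $n$ is tame. It also shows that $[x]\,n(x-y)\to c_v(1/\alpha+1/\alpha')$ for each fixed $y$, where $c_v>0$. Moreover $n^{*j}(y)\le C^j/[y]$. Hence $N$ is tame, and $[x]N(x-y)$ converges to a positive limit. By the Stone--Weierstrass theorem,
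\begin{equation}\label{weak}
[x]\sum_m\mathsf E\big[f(\bar T_m,\bar T_m-T_m);X_m=x-y\big]
\end{equation}
converges for every continuous $f$ with $|f(u,u')|\le Ce^{-\alpha(u+u')}$ for some $\alpha>0$.

Let $\bar t$ be the maximum of $t$ over the two ends of the line and the junctions between blocks. Integrate with respect to $\sum_m\M_-\otimes\M^{\otimes m}\otimes\M_+$. For small $\alpha$,
\begin{equation}\label{three}
[x]\int_{X=x}e^{-\alpha\bar t-\alpha(\bar t-T)}\sum_{i=R}^{|\lambda|-R}e^{\alpha(t_i-\bar t)}
\quad\text{is bounded for }R=0\text{ and is }o_R(1).
\end{equation}
Indeed, suppose that $i$ lies in a block of length $k$ with end values $t',t''$. Then
\[
\bar t-t_i\ge\tfrac12(\bar t-t')+\tfrac12(\bar t-t'')-Ck .
\]
So the integral is bounded by convolutions of at most two functions of type $N$ with exponentially decaying functions. If $R\le i\le|\lambda|-R$, then either one of the exceptional blocks is long, or the displacements before and after the block of $i$ are both at least $cR$. This proves \eqref{three}. The argument applies to any finite measures on end blocks that have an exponential moment in the length.

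\paragraph{Step 3. Lower bound.}
Weight the line, its renewals and the potential by $[x]\,e^{-\bar t/2-(\bar t-T)/2}$. By Step 2 the total mass is bounded above and below. By \eqref{zi} and \eqref{three}, the integral of $(\cS e^{-\bar t})^\alpha$ is bounded. By Jensen's inequality the integral of $e^{\bar t}/\cS$ is bounded below. Up to a negligible error, this last integral is $[x]$ times \eqref{unif}.

\paragraph{Step 4. Convergence.}
Let $t^*=\max_it_i\ge\bar t$, and put
\[
\cS_-=R\wedge\sum_{i<R}z_i^Re^{t_i},\qquad
\cS_+=R\wedge\sum_{i>|\lambda|-R}z_i^Re^{t_i-T}.
\]
In \eqref{unif}, replace $\cS$ by $\max(\cS_-+e^T\cS_+,e^{t^*})$. By \eqref{zi} and \eqref{three}, the error is $o_R(1)/[x]$. For the truncation at height $R$, use $1_{\cS>R}\le(\cS/R)^\alpha$ and the same bound for $\cS e^{-T}$.

With $y_-=e^{-t^*}$ and $y_+=e^{T-t^*}$, the new integrand is
\[
\frac{\sqrt{y_-y_+}}{\max(\cS_-y_-+\cS_+y_+,\,1)} .
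\]
The reciprocal of the denominator is continuous on $[0,R]^2\times[0,1]^2$, so it is a uniform limit of polynomials. It therefore suffices to prove the convergence of
\begin{equation}\label{mono}
[x]\int_{X=x}\E\big[e^{-\Phi}\cS_-^k\cS_+^{k'}\big]\,y_-^{\alpha}y_+^{\alpha'}\,dP_{h(\hat x)}
\end{equation}
for integers $k,k'\ge0$ and for $\alpha,\alpha'\ge\frac12$.

Ignore a fixed number of cuts at each end of the line, so many that $\cS_\mp$ depend only on the interiors of the first and last slabs. Lines with too few cuts are negligible. Apply Lemma~\ref{l:exp} with $f=(\cS_-/R)^k$ and $f'=(\cS_+/R)^{k'}$, and repeat Steps 3 and 4 of Section 2. We obtain a renewal expansion of \eqref{mono} with the same middle law $\M$. The end measures are now signed, but their total variations still have exponential moments.

Now replace $t^*$ by the maximum of $t$ over the junctions and over the first and last $R'$ blocks. This changes the integrand only if $t_i>\bar t$ for some $R'\le i\le|\lambda|-R'$. By \eqref{three} the error is $o_{R'}(1)$. Once these outer blocks are fixed, the remaining sum has the form \eqref{weak}, and so it converges. The bound $[x]N(x-y)\le C[y]$ and the exponential moments of the blocks justify dominated convergence.

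Letting $R'\to\infty$ and then $R\to\infty$ shows that $[x]\,e^{\tau(x)}\mathcal G(x)$ converges. By Step 3 the limit is positive. \qed

\end{document}
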